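\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Learning a Smooth Representation of Rank $r$\\ from $2r+1$ Samples per Task}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_N$ be the regression functions of $N$ tasks, all lying in an unknown $r$-dimensional subspace $L$ of a reproducing kernel Hilbert space. Each task supplies $n$ observations drawn from its own unknown design, and the designs are comparable up to a constant factor. The problem is to estimate $L$. The known error bounds stop improving once $N$ exceeds a power of $n$. We show that this saturation can be removed exactly when $n\ge 2r+1$. For such $n$, an estimator that combines the low rank structure with a Sobolev penalty is as accurate, up to a constant, as if all $nN$ observations came from one regression problem. For Sobolev classes and fixed $r$ it attains the minimax rate $(nN)^{-2\beta/(2\beta+1)}$, with no logarithmic factor and in polynomial time. For $n\le 2r$ no estimator is consistent as $N\to\infty$, even if the designs are arbitrarily close to each other.
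\end{abstract}

\section{Introduction}

Let $\X$ be a measurable space with a probability measure $\Pi$. Let $H$ be a separable reproducing kernel Hilbert space of functions on $\X$ with a measurable kernel such that $K(x,x)\le 1$. Consider $N$ regression problems, or \emph{tasks}. Task $i$ is the distribution of a pair $(X,Y)\in\X\times[-1,1]$, with \emph{design} $\Pi_i$ (the law of $X$) and regression function
$$
f_i(x)=\E(Y|X=x).
$$
We observe $n$ i.i.d.\ pairs from each task, independently over the tasks. The designs and the noise distributions are unknown. They vary with $i$ and may be related to $f_i$ in any way. The tasks share a \emph{representation}: $f_1,\dots,f_N$ belong to an unknown subspace $L\subset H$ of known dimension $r$. Once $L$ has been learned, any further task with regression function in $L$ is an $r$-dimensional problem. This is a basic model of meta-learning with a nonlinear representation. We ask how large $n$ must be for $L$ to be learnable as $N\to\infty$, and at what rate it can then be learned.

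For a measure $Q$ on $\X$ and functions of $k$ variables, $\langle\cdot,\cdot\rangle_Q$ and $\|\cdot\|_Q$ refer to $L_2(Q^k)$. The index is dropped when $Q=\Pi$. Distances and the orthogonal projector $P_L$ are those of $L_2(\Pi)$. The norm of $H$ and of its tensor powers $H^{\otimes k}$ is $\|\cdot\|_H$, so $\sup|h|\le\|h\|_H$. The Hilbert--Schmidt norm of an operator or of a multilinear form is $\|\cdot\|_2$, and the nuclear norm is $\|\cdot\|_1$.

We assume that no nonzero $h\in H$ vanishes $\Pi$-a.e. Then there are functions $\phi_k\in H$, orthonormal in $L_2(\Pi)$, and numbers $1\le\lambda_1\le\lambda_2\le\dots$ such that $\{\lambda_k^{-1/2}\phi_k\}$ is an orthonormal basis of $H$. Thus $\|h\|_H=\|W^{1/2}h\|$ is the Sobolev type norm associated with $W=\sum_k\lambda_k\,\phi_k\otimes\phi_k$. The measure $\Pi$ is only a reference for the analysis. The estimator does not use it.

We describe a subspace by a determinant. For functions $\psi=(\psi_1,\dots,\psi_k)$ put
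$$
\omega_\psi(x_1,\dots,x_k):=(k!)^{-1/2}\det\big(\psi_l(x_j)\big)_{j,l=1}^k .
$$
For a function $f$ and an antisymmetric function $a$ of $k$ variables put
$$
(f\wedge a)(x_0,\dots,x_k):=\sum_{j=0}^k(-1)^jf(x_j)\,a(x_{(j)}),
$$
where $x_{(j)}$ is $(x_0,\dots,x_k)$ with $x_j$ deleted. This function is again antisymmetric, and $f\wedge\omega_\psi=\sqrt{k+1}\,\omega_{(f,\psi)}$. In particular, $f\wedge\omega_\psi=0$ if $f\in{\rm span}\,\psi$. Let $\Lambda$ be the space of antisymmetric functions in $H^{\otimes r}$. For $u,v\in\Lambda$ define the operator
$$
(\Gamma^Q_{u,v}f)(x):=r\int f(x_1)\,u(x_1,x_2,\dots,x_r)\,v(x,x_2,\dots,x_r)\,dQ^r(x_1,\dots,x_r).
$$

Suppose that $n\ge 2r+1$. Cut the sample of each task into $\lfloor n/(2r+1)\rfloor$ disjoint blocks
$$
z=\big((X_0,Y_0),\dots,(X_r,Y_r),(X_1',Y_1'),\dots,(X_r',Y_r')\big).
$$
There are $m\ge nN/(4r+2)$ blocks in all. Each block defines a multilinear form on $\Lambda^4$,
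\begin{equation}\label{Tz}
T_z(a,b,u,v):=r\Big(\sum_{j=0}^r(-1)^jY_j\,a(X_{(j)})\Big)\,b(X_1,\dots,X_r)\,Y_1'\,u(X_1',\dots,X_r')\,v(X_0,X_2',\dots,X_r').
\end{equation}
If $\psi$ is a basis of $L$ and $a=\omega_\psi$, the sum in brackets has conditional mean zero, whatever the design. The last $r$ observations serve as an instrument. Let $\hat T:=m^{-1}\sum_zT_z$, and let $\hat\Pi$ be the empirical measure of the $m$ points $X_0$.

The estimator has two steps, with regularization parameters $\eps,\bar\eps>0$. The first step computes
\begin{equation}\label{pilot}
\tilde\omega:={\rm argmin}\Big\{\|\hat T(a,\cdot,\cdot,\cdot)\|_2^2+\eps\|a\|_H^2:\ a\in\Lambda,\ \|a\|_{\hat\Pi}=1\Big\}.
\end{equation}
This is an eigenvalue problem. Equivalently, $\tilde\omega\otimes\tilde\omega$ minimizes a Sobolev penalized linear functional over nonnegatively definite kernels of nuclear norm one. Let $\psi=(\psi_1,\psi_2,\dots)$ be the $L_2(\hat\Pi)$-orthonormal eigenfunctions of $\tilde\Gamma:=\Gamma^{\hat\Pi}_{\tilde\omega,\tilde\omega}$ whose eigenvalues $\theta_k$ exceed $r/(r+1)$. We extend them to $\X$ by the formula $\psi_k=\theta_k^{-1}\tilde\Gamma\psi_k$. Since $\tilde\Gamma$ has trace $r$, there are at most $r$ of them. Put
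$$
\tilde L:={\rm span}\,\psi,\qquad \tilde Ph:=\sum_k\langle h,\psi_k\rangle_{\hat\Pi}\,\psi_k .
$$
The second step works in the tangent space at $\tilde L$. Let
$$
\mathcal T:=\{h\in H^r:\ \tilde Ph_1=\dots=\tilde Ph_r=0\},\qquad
Jh:=\sum_{k=1}^r\omega_{(\psi_1,\dots,\psi_{k-1},h_k,\psi_{k+1},\dots,\psi_r)} .
$$
Squared norms and inner products on $H^r$ are sums over the coordinates. Let $\hat h\in\mathcal T$ solve the penalized linear equation
\begin{equation}\label{step2}
\hat T(\omega_\psi+J\hat h,\,Jg,\,\omega_\psi,\,\omega_\psi)+\bar\eps\langle\hat h,g\rangle_H=0\quad\hbox{for all }g\in\mathcal T,
\end{equation}
and set
$$
\hat L:={\rm span}(\psi_1+\hat h_1,\dots,\psi_r+\hat h_r).
$$
If the constraint in (\ref{pilot}) cannot be met, we take $\tilde L=\{0\}$. If $\dim\tilde L<r$ or (\ref{step2}) has no unique solution, we take $\hat L=\tilde L$.

Before giving the results, we review what is known. Suppose first that all the designs equal $\Pi$, the labels are $\pm1$ and the tasks are drawn at random. Two observations $(X,Y),(X',Y')$ of one task give a triple $(X,X',Z)$ with $Z=YY'$, and
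$$
S_\ast(x,x'):=\E(Z|X=x,X'=x')=\E f(x)f(x')
$$
is a smooth kernel of rank at most $r$ with range in $L$. Koltchinskii and Rangel (2012) estimate such kernels by
$$
\hat S:={\rm argmin}_S\Big[\|S\|^2-\frac2N\sum_{i=1}^NZ_iS(X_i,X_i')+\eps\|S\|_1+\bar\eps\|W^{1/2}S\|^2\Big].
$$
The next statement is a consequence of their Corollary 1.

\begin{theorem}\label{KR}
Let $\Pi$ be uniform on a set of $M$ points, let the spectrum of $W$ satisfy the regularity conditions of that paper, and let $S_\ast$ have range $L$. Suppose that $\|P_L\phi\|^2\le\nu r/M$ whenever $\phi$ is one of the $\phi_k$ or a normalized indicator of a point. Let $t'$ be of the order $t+\log(MN)$, with $Mt'\le N$. Then, for a suitable $\eps$ and for $\bar\eps\in(\lambda_s^{-1},\lambda_{s-1}^{-1}]$, with probability at least $1-e^{-t}$,
$$
\|\hat S-S_\ast\|^2\le C\Big(\frac{\nu rs\,t'}{N}+\bar\eps\|W^{1/2}S_\ast\|^2\Big).
$$
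\end{theorem}

The idea behind this bound is that low rank confines the relevant noise to a tangent space. The Sobolev penalty then allows this part of the noise to be measured in a weighted Hilbert norm, where Bernstein's inequality gives an effective dimension in place of $M$. We use the same mechanism (Lemma \ref{noise}), with the tangent space supplied by the first step rather than by the subdifferential of the nuclear norm.

With a common design, then, two observations per task are enough. The same holds for linear representations with isotropic covariates (Duchi et al.\ (2022); see also Tripuraneni, Jin and Jordan (2021)). If the design of a task has its own density $\pi$, the kernel above becomes $\E[\pi(x)\pi(x')f(x)f(x')]/\E[\pi(x)\pi(x')]$, which need not have low rank or any direct relation to $L$. For linear representations with task-specific covariances, Du et al.\ (2021) and Zhang et al.\ (2024) require $n$ to be at least of the order of the ambient dimension, which is infinite here. Cai, Chakraborty and Kpotufe (2026) obtain sharp rates for shared subspaces in finite dimension. Even and Massouli\'e (2025) study rank constrained and nuclear norm estimators, and name the nonparametric case as a direction for future work. Aliakbarpour et al.\ (2024) ask how few observations per task can suffice, and show that $r+2$ do for noiseless classification by halfspaces.

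In infinite dimension, the bounds of Maurer, Pontil and Romera-Paredes (2016) contain a term of order $n^{-1/2}$ that does not decrease with $N$. The closest work is that of Meunier, Li, Gretton and Kpotufe (2023), who study the present model. They aggregate undersmoothed kernel ridge estimators of the individual tasks, assuming that the $f_i$ are smoother than a general element of $H$. For a new task with $n_0$ observations, their bounds on the squared error have the form
\begin{equation}\label{old}
\frac r{n_0}+(nN)^{-a}+n^{-b}
\end{equation}
up to logarithmic factors. Here $a,b>0$ depend on the smoothness, and $a$ is the exponent for estimation in the norm of $H$, which is smaller than the one for $L_2$. The last term is due to the biases of the individual estimators, which do not average out. As far as we know, it was open whether such a term is unavoidable. The minimax rate and the smallest usable $n$ were open as well. We settle these three questions for comparable designs.

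Several ingredients come from elsewhere. The coefficients of the $f_i$ are incidental parameters in the sense of Neyman and Scott (1948). Removing them by differencing and using other observations as instruments is standard for panel data (Ahn, Lee and Schmidt (2013)). The number $2r+1$ appears in sufficient conditions for identification in factor and panel models (Anderson and Rubin (1956), Freyberger (2018)), and a similar count is sharp for finite mixtures with grouped samples (Vandermeulen and Scott (2019)). Determinantal weights are known to make least squares unbiased (Derezi\'nski and Warmuth (2018)). The operator $\Gamma_{a,a}$ is the one-particle density matrix of Coleman (1963). The effective dimension below is that of Caponnetto and De Vito (2007).

\section{Main Results}

Let $\kappa\ge1$ and $\rho,\gamma>0$. We use the following conditions.
\begin{itemize}
\item[(A1)] \emph{Comparable designs.} $\kappa^{-1}\|h\|^2\le\|h\|^2_{\Pi_i}\le\kappa\|h\|^2$ for all $h\in H$ and all $i$.
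\item[(A2)] \emph{Smooth representation.} $f_1,\dots,f_N\in L$, $\dim L=r$, and $\|h\|_H\le\rho\|h\|$ for all $h\in L$.
\item[(A3)] \emph{Diversity.} $N^{-1}\sum_{i}\langle f_i,h\rangle^2\ge\gamma\|h\|^2$ for all $h\in L$.
\end{itemize}
Condition (A1) holds if every $\Pi_i$ has a density between $\kappa^{-1}$ and $\kappa$ with respect to $\Pi$. No smoothness of the densities is needed. Under (A3), the inequality in (A2) holds with $\rho=\gamma^{-1/2}\max_i\|f_i\|_H$. Denote by $\mathcal M=\mathcal M(r,\kappa,\rho,\gamma)$ the class of all collections of $N$ tasks that satisfy the three conditions. Define the \emph{effective dimension}
$$
d(\bar\eps):=\sum_k\frac1{1+\bar\eps\lambda_k}.
$$
Given $t\ge1$, we set $\eps:=t/m$ in (\ref{pilot}).

\begin{theorem}\label{main}
Let $n\ge2r+1$.

(a) Under (A1) and (A2), with probability at least $1-4e^{-t}$,
$$
\frac1N\sum_{i=1}^N\dist^2(f_i,\tilde L)\le C\sqrt{\frac t{nN}},
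$$
where $C$ depends only on $r,\kappa,\rho$.

(b) There are constants $C_0,C$, depending only on $r,\kappa,\rho,\gamma$, with the following property. If (A1)--(A3) hold and
\begin{equation}\label{tuning}
\bar\eps\ge C_0\,\frac{t\,(d(\bar\eps)+1)}{nN},
\end{equation}
then with probability at least $1-6e^{-t}$,
$$
\|P_{\hat L}-P_L\|_2^2\le C\bar\eps .
$$
\end{theorem}

{\bf Remarks}. The bounds depend on $n$ and $N$ only through $nN$. Condition (\ref{tuning}) is the usual balance for kernel ridge regression with $nN$ observations of a single function. Part (a) needs no diversity of the tasks.

Both steps are finite-dimensional. Let $V$ be the span of the functions $K_x:=K(x,\cdot)$ over the observed points $x$. Elements of $H$ orthogonal to $V$ vanish at these points. Hence $\tilde\omega\in V^{\otimes r}$, $\psi_k\in V$ and $\hat h\in V^r$. So $\hat L$ is computed from the labels and the kernel matrix by linear algebra in dimension $(nN)^{O(r)}$.

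The constants given by the proof are exponentially large in $r$, and we make no claim of optimality in $r,\kappa,\rho,\gamma$. Also, Meunier et al.\ (2023) do not assume (A1); they impose a smoothness condition relative to each design instead. We do not treat designs that fail (A1).

The next theorem shows that one observation fewer per task does not suffice.

\begin{theorem}\label{threshold}
Suppose that $H$ contains nonzero functions $\zeta_0,\dots,\zeta_r$ such that the sets $A_j:=\{\zeta_j\ne0\}$ are disjoint and $\Pi(\bigcup_jA_j)<1$. For every $\kappa>1$ there are $\rho,\gamma,c>0$ such that, for all $n\le2r$,
$$
\liminf_{N\to\infty}\ \inf_{\check L}\ \sup_{\mathcal M}\ \mathbb P\big\{\|P_{\check L}-P_L\|_2\ge c\big\}\ge\frac12,
$$
where the infimum is over all estimators. This remains true if the labels are restricted to $\{-1,1\}$.
\end{theorem}

The hypothesis holds for Sobolev spaces on a cube. It also holds for linear functions on $\R^{r+1}$, with $\Pi$ uniform on the origin and the coordinate vectors. Since $\kappa>1$ is arbitrary, the slightest variation among the designs raises the required number of observations per task from $2$ to $2r+1$.

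Suppose now that $\lambda_k\asymp k^{2\beta}$ with $\beta>1/2$, as for the Sobolev space of order $\beta q$ on $[0,1]^q$. Then $d(\bar\eps)\le C\bar\eps^{-1/(2\beta)}$, so a large multiple of $(t/(nN))^{2\beta/(2\beta+1)}$ satisfies (\ref{tuning}) when $t\le nN$. From here on, constants may also depend on $\beta$ and on the constants in $\lambda_k\asymp k^{2\beta}$.

\begin{corollary}\label{cor}
Suppose that $\lambda_k\asymp k^{2\beta}$, $n\ge2r+1$ and (A1)--(A3) hold. With this choice of $\bar\eps$, with probability at least $1-6e^{-t}$,
$$
\|P_{\hat L}-P_L\|_2^2\le C\Big(\frac t{nN}\Big)^{2\beta/(2\beta+1)}.
$$
Consider also a new task with regression function $f_0\in L$, a design $\Pi_0$ satisfying (A1), and $n_0$ observations. There is an estimator $\hat f_0$ such that, on the same event,
\begin{equation}\label{new}
\E_0\|\hat f_0-f_0\|^2_{\Pi_0}\le\frac{2r}{n_0}+C\Big(\frac t{nN}\Big)^{2\beta/(2\beta+1)},
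\end{equation}
where $\E_0$ is the expectation over the new observations.
\end{corollary}

Compared with (\ref{old}), the term $n^{-b}$ is absent from (\ref{new}), no extra smoothness is assumed, and the exponent is that of $L_2$ estimation. This exponent cannot be improved.

\begin{theorem}\label{minimax}
Suppose that $\lambda_k\asymp k^{2\beta}$, $\kappa\ge 1$, $\rho^2\ge\lambda_r+1$ and $\gamma\le(8r(\lambda_r+1))^{-1}$. There is $c>0$ such that, for all $n\ge1$ and $N\ge r$,
$$
\inf_{\check L}\ \sup_{\mathcal M}\ \mathbb P\Big\{\|P_{\check L}-P_L\|_2^2\ge c\,(nN)^{-2\beta/(2\beta+1)}\Big\}\ge\frac12 .
$$
\end{theorem}

Thus, for Sobolev spaces with $\kappa>1$, $\rho$ large enough and $\gamma$ small enough, the minimax squared error is of the order $(nN)^{-2\beta/(2\beta+1)}$ if $n\ge2r+1$, and it stays bounded away from zero if $n\le2r$.

\section{Proofs}

{\bf Proof of Theorem \ref{main}}. The letters $c,C$ denote positive constants that depend only on $r,\kappa,\rho$ and, once (A3) has been used, on $\gamma$. They never depend on $C_0$. Since $|Y|\le1$, we have $\|f_i\|_{\Pi_i}\le1$, and hence $\|f_i\|^2\le\kappa$ and $\|f_i\|_H\le C$. In part (a) we may therefore assume that $\eps$ is smaller than any given constant. In part (b) we may assume that $\bar\eps\le1$, because $\|P_{\hat L}-P_L\|_2^2\le2r$. Then
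\begin{equation}\label{eta}
\eta^2:=\frac{t(d(\bar\eps)+1)}{m\bar\eps}\le\frac{4r+2}{C_0},\qquad \eps\le\eta^2\bar\eps\le\eta^2,
\end{equation}
so $\eta$ and $\eps$ are as small as we wish when $C_0$ is large.

Let $\Sigma_Q:=\int K_x\otimes K_x\,Q(dx)$, an operator on $H$ of norm at most one. For $g,h\in H^{\otimes k}$ we have $\langle g,h\rangle_Q=\langle\Sigma_Q^{\otimes k}g,h\rangle_H$. Put $\bar\Pi:=N^{-1}\sum_i\Pi_i$. Tensor powers preserve the order of nonnegative operators, so (A1) gives
\begin{equation}\label{comp}
\kappa^{-k}\|h\|^2\le\|h\|_Q^2\le\kappa^k\|h\|^2,\qquad h\in H^{\otimes k},\quad Q\in\{\Pi_1,\dots,\Pi_N,\bar\Pi\}.
\end{equation}
For any functions $g=(g_1,\dots,g_k)$, the Cauchy--Binet formula and Hadamard's inequality give
\begin{equation}\label{gram}
\|\omega_g\|^2=\det\big(\langle g_j,g_l\rangle\big)\le\prod_j\|g_j\|^2,\qquad
\|f\wedge\omega_g\|^2=(k+1)\|\omega_g\|^2\,\dist^2(f,{\rm span}\,g).
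\end{equation}
The first relation also holds for $\|\cdot\|_H$. In each of our norms, $\|f\wedge a\|$ is at most $(r+1)\|f\|\|a\|$ for $a\in\Lambda$.

We start with the mean $T:=\E\hat T$.

\begin{lemma}\label{algebra}
(i) For every probability measure $Q$, every $a\in\Lambda$ and $f\in L_2(Q)$,
$$
\|f\wedge a\|_Q^2=(r+1)\big(\|a\|_Q^2\|f\|_Q^2-\langle\Gamma^Q_{a,a}f,f\rangle_Q\big).
$$
Moreover, $0\le\Gamma^Q_{a,a}\le\|a\|_Q^2I$ and ${\rm tr}\,\Gamma^Q_{a,a}=r\|a\|_Q^2$.

(ii) $|T(a,b,u,v)|\le C\|a\|\|b\|\|u\|\|v\|$.

(iii) If $g$ is a basis of $L$, then $T(\omega_g,\cdot,\cdot,\cdot)=0$ and
$$
T(a,a,\omega_g,\omega_g)\ge c\,\|\omega_g\|^2\,\frac1N\sum_{i=1}^N\|f_i\wedge a\|^2 .
$$
\end{lemma}

{\bf Proof}. By antisymmetry, the $r+1$ terms of $h\wedge b$ contribute equally to the inner product with $f\wedge a$. Hence
\begin{equation}\label{anti}
\langle f\wedge a,h\wedge b\rangle_Q=(r+1)\int(f\wedge a)(x_0,\dots,x_r)\,h(x_0)\,b(x_1,\dots,x_r)\,dQ^{r+1}.
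\end{equation}
Take $h=f$, $b=a$ and expand $f\wedge a$. The term $j=0$ gives $\|f\|_Q^2\|a\|_Q^2$. Each of the other $r$ terms gives
$$
-\int\Big(\int f(x)a(x,y)\,Q(dx)\Big)^2Q^{r-1}(dy)=-\frac1r\langle\Gamma^Q_{a,a}f,f\rangle_Q .
$$
This proves the identity and both bounds on $\Gamma^Q_{a,a}$. The trace is obtained by summing the last display over an orthonormal basis.

Let $z$ be a block of a task with design $Q$ and regression function $f$. In (\ref{Tz}), replace the labels by their conditional means, integrate over $X_1',\dots,X_r'$ and apply (\ref{anti}). This gives
\begin{equation}\label{mean}
\E T_z(a,b,u,v)=\frac1{r+1}\big\langle f\wedge a,\ (\Gamma^Q_{u,v}f)\wedge b\big\rangle_Q .
\end{equation}
We have $\|\Gamma^Q_{u,v}f\|_Q\le r\|u\|_Q\|v\|_Q\|f\|_Q$ and $\|f\|_Q\le1$, so (ii) follows from (\ref{comp}).

Let $\omega:=\omega_g$. Since $f\in L$, we have $f\wedge\omega=0$, which proves the first claim of (iii). The same relation can be written as
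$$
f(x)\,\omega(x_1,\dots,x_r)=\sum_{j=1}^rf(x_j)\,\omega(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_r).
$$
Multiply it by $\omega(x_1,\dots,x_r)$ and integrate with respect to $Q^r$. The $r$ terms on the right are equal, and we get $\Gamma^Q_{\omega,\omega}f=\|\omega\|_Q^2f$. So (\ref{mean}) gives
$$
\E T_z(a,a,\omega,\omega)=\frac{\|\omega\|_Q^2\,\|f\wedge a\|_Q^2}{r+1}.
$$
All tasks have the same number of blocks. It remains to average over them and use (\ref{comp}).
\qed

To control $\Xi:=\hat T-T$, we use Bernstein's inequality in a Hilbert space, which follows from Theorem 3.4 of Pinelis (1994).

\begin{lemma}\label{bernstein}
Let $\xi_1,\dots,\xi_m$ be independent centered random elements of a separable Hilbert space, with $\|\xi_j\|\le U$ and $\E\|\xi_j\|^2\le\sigma^2$. Then, with probability at least $1-2e^{-t}$,
$$
\Big\|\frac1m\sum_{j=1}^m\xi_j\Big\|\le2\Big(\sigma\sqrt{\frac tm}+\frac{Ut}m\Big).
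$$
\end{lemma}

Define the weighted norm
$$
\|g\|_w^2:=\|g\|^2+\bar\eps\|g\|_H^2=\sum_k(1+\bar\eps\lambda_k)\langle g,\phi_k\rangle^2 .
$$
The third bound of the next lemma is the counterpart of Lemma 3 of Koltchinskii and Rangel (2012). It holds for all values of the arguments at once, so the two steps can use the same data.

\begin{lemma}\label{noise}
Each of the following statements holds with probability at least $1-2e^{-t}$.

(i) $\|\Xi\|_2\le C\sqrt\eps$.

(ii) $|\langle g,h\rangle_{\hat\Pi}-\langle g,h\rangle_{\bar\Pi}|\le C\sqrt\eps\,\|g\|_H\|h\|_H$ for all $k\le r+1$ and $g,h\in H^{\otimes k}$.

(iii) For all $a,u,v\in\Lambda$, $g\in H$ and antisymmetric $b\in H^{\otimes(r-1)}$ (a scalar if $r=1$),
$$
|\Xi(a,g\wedge b,u,v)|\le C\eta\sqrt{\bar\eps}\ \|g\|_w\|a\|_H\|b\|_H\|u\|_H\|v\|_H .
$$
\end{lemma}

{\bf Proof}. Evaluation at a point is a functional of norm at most one on $H^{\otimes k}$. The form $T_z$ is a product of four linear functionals, so $\|T_z\|_2\le r(r+1)$. Lemma \ref{bernstein} in the space of Hilbert--Schmidt forms gives (i).

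In the same way, $\|\Sigma_{\hat\Pi}-\Sigma_{\bar\Pi}\|_2\le C\sqrt\eps$. The operator norm of $\Sigma_{\hat\Pi}^{\otimes k}-\Sigma_{\bar\Pi}^{\otimes k}$ is at most $k$ times this quantity, which gives (ii).

For (iii), consider the form $G_z(a,g,b,u,v):=T_z(a,g\wedge b,u,v)$. Equip the argument $g$ with the norm $\|\cdot\|_w$ and the other arguments with $\|\cdot\|_H$. The squared norm of evaluation at $x$ on $(H,\|\cdot\|_w)$ is
$$
D(x):=\sum_k\frac{\phi_k(x)^2}{1+\bar\eps\lambda_k}\le\frac{K(x,x)}{\bar\eps}\le\frac1{\bar\eps},
$$
and $\int D\,d\Pi_i\le\kappa\,d(\bar\eps)$ by (A1). Expanding $(g\wedge b)(X_1,\dots,X_r)$, we get
$$
\|G_z\|_2\le r(r+1)\sum_{j=1}^rD(X_j)^{1/2}.
$$
Thus Lemma \ref{bernstein} applies to $G_z-\E G_z$ with $U=C\bar\eps^{-1/2}$ and $\sigma^2=Cd(\bar\eps)$. By (\ref{eta}), the Hilbert--Schmidt norm of the average of these forms is at most
$$
C\Big(\sqrt{\frac{t\,d(\bar\eps)}m}+\frac t{m\sqrt{\bar\eps}}\Big)\le C(\eta+\eta^2)\sqrt{\bar\eps}\le C\eta\sqrt{\bar\eps}.
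$$
This implies (iii).
\qed

The rest of the argument is deterministic. We first assume statements (i) and (ii) of Lemma \ref{noise} and prove part (a).

Let $e$ be an $L_2(\Pi)$-orthonormal basis of $L$ and let $\omega_\ast:=\omega_e$. By (\ref{gram}) and (A2), $\|\omega_\ast\|=1$ and $\|\omega_\ast\|_H\le\rho^r$. By (\ref{comp}) and Lemma \ref{noise}(ii), $\|\omega_\ast\|_{\hat\Pi}^2\ge\kappa^{-r}-C\sqrt\eps\ge\kappa^{-r}/2$. Since $T(\omega_\ast,\cdot,\cdot,\cdot)=0$, we have
$$
\|\hat T(\omega_\ast,\cdot,\cdot,\cdot)\|_2\le\|\Xi\|_2\|\omega_\ast\|_H\le C\sqrt\eps .
$$
Comparing $\tilde\omega$ with $\omega_\ast/\|\omega_\ast\|_{\hat\Pi}$ in (\ref{pilot}) yields
$$
\|\tilde\omega\|_H\le C,\qquad\|\hat T(\tilde\omega,\cdot,\cdot,\cdot)\|_2\le C\sqrt\eps .
$$
Together with Lemma \ref{noise}(i), this gives $T(\tilde\omega,\tilde\omega,\omega_\ast,\omega_\ast)\le C\sqrt\eps$.By Lemma \ref{algebra}(iii), $N^{-1}\sum_i\|f_i\wedge\tilde\omega\|^2\le C\sqrt\eps$. Since $\|f_i\wedge\tilde\omega\|_H\le C$, (\ref{comp}) and Lemma \ref{noise}(ii) give the same bound in the norm $\|\cdot\|_{\hat\Pi}$. By Lemma \ref{algebra}(i), this means that
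$$
\frac1N\sum_i\langle(I-\tilde\Gamma)f_i,f_i\rangle_{\hat\Pi}\le C\sqrt\eps .
$$
All eigenvalues of $\tilde\Gamma$ are at most $1$, and the discarded ones are at most $r/(r+1)$. Hence $I-\tilde\Gamma\ge(I-\tilde P)/(r+1)$ on $L_2(\hat\Pi)$, and
\begin{equation}\label{emp}
\frac1N\sum_i\|f_i-\tilde Pf_i\|_{\hat\Pi}^2\le C\sqrt\eps .
\end{equation}

Next we bound the smoothness of $\psi_k$. We have $\tilde\Gamma\psi_k=r\int\tilde\omega(\cdot,y)c_k(y)\,\hat\Pi^{r-1}(dy)$, where $c_k(y):=\langle\tilde\omega(\cdot,y),\psi_k\rangle_{\hat\Pi}$. Here $\|c_k\|_{\hat\Pi}\le1$ and $\|\tilde\omega(\cdot,y)\|_H\le\|\tilde\omega\|_H$. Therefore
\begin{equation}\label{psiH}
\|\psi_k\|_H\le(r+1)\|\tilde\omega\|_H\le C .
\end{equation}
It follows that $\|f_i-\tilde Pf_i\|_H\le C$. By Lemma \ref{noise}(ii) and (\ref{comp}), bound (\ref{emp}) then implies
\begin{equation}\label{parta}
\frac1N\sum_i\|f_i-\tilde Pf_i\|^2\le C\sqrt\eps .
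\end{equation}
Since $\eps\le(4r+2)t/(nN)$, part (a) is proved.

For part (b), assume all three statements of Lemma \ref{noise}. Condition (A3) implies that every nonnegative quadratic form $q$ on $L$ satisfies
\begin{equation}\label{div}
\frac1N\sum_iq(f_i)\ge\gamma\,{\rm tr}\,q\ge\gamma\,\frac{q(h)}{\|h\|^2},\qquad h\in L\setminus\{0\}.
\end{equation}
With (\ref{parta}), this gives $\|h-\tilde Ph\|\le C\eps^{1/4}\|h\|\le\|h\|/2$ for all $h\in L$. So $\tilde P$ is injective on $L$. As $\dim\tilde L\le r$, it is a bijection from $L$ onto $\tilde L$, and $\dim\tilde L=r$.

Let $\psi_k^\ast\in L$ be the preimage of $\psi_k$, and put $h^\ast:=\psi^\ast-\psi$. Then $\|\psi_k^\ast\|\le2\|\psi_k\|\le C$. By (A2) and (\ref{psiH}),
\begin{equation}\label{hstar}
h^\ast\in\mathcal T,\qquad\|h^\ast\|\le C\eps^{1/4},\qquad\|h^\ast\|_H\le C .
\end{equation}
The Gram matrix of $\psi$ is the identity in $L_2(\hat\Pi)$, so it is within $C\sqrt\eps$ of the identity in $L_2(\bar\Pi)$. By (\ref{comp}) and (\ref{hstar}), the Gram matrices of $\psi$ and $\psi^\ast$ in $L_2(\Pi)$ have all their eigenvalues in $[c,C]$. In particular, $\|\omega_\psi\|\ge c$ and $\|\omega_{\psi^\ast}\|\ge c$.

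Multilinearity and (\ref{gram}) give $\|Jg\|\le C\|g\|$ and $\|Jg\|_H\le C\|g\|_H$, as well as
\begin{equation}\label{taylor}
\|\omega_{\psi^\ast}-\omega_\psi\|\le C\eps^{1/4},\qquad\|\omega_{\psi^\ast}-\omega_\psi-Jh^\ast\|\le C\sqrt\eps .
\end{equation}
The second bound holds because each term of the remainder contains at least two coordinates of $h^\ast$. Finally, $Jg$ is a sum of $r$ terms of the form $g_k\wedge b_k$ with $\|b_k\|_H\le C$. So Lemma \ref{noise}(iii) yields
\begin{equation}\label{tangent}
|\Xi(a,Jg,\omega_\psi,\omega_\psi)|\le C\eta\sqrt{\bar\eps}\,\|a\|_H\|g\|_w,\qquad a\in\Lambda,\ g\in H^r .
\end{equation}

\begin{lemma}\label{coercive}
If $C_0$ is large enough, then for all $g\in\mathcal T$,
$$
\hat T(Jg,Jg,\omega_\psi,\omega_\psi)+\bar\eps\|g\|_H^2\ge c\,\|g\|_w^2 .
$$
\end{lemma}

{\bf Proof}. By (\ref{tangent}) and the inequality $\sqrt{\bar\eps}\|g\|_H\le\|g\|_w$, replacing $\hat T$ by $T$ changes the left side by at most $C\eta\|g\|_w^2$. By Lemma \ref{algebra}(ii) and (\ref{taylor}), replacing then $\omega_\psi$ by $\omega_{\psi^\ast}$ changes it by at most $C\eps^{1/4}\|g\|^2$. Lemma \ref{algebra}(iii), (\ref{div}) and (\ref{hstar}) give
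$$
T(Jg,Jg,\omega_{\psi^\ast},\omega_{\psi^\ast})\ge c\sum_k\|\psi_k^\ast\wedge Jg\|^2\ge c\sum_k\|\psi_k\wedge Jg\|^2-C\sqrt\eps\,\|g\|^2 .
$$
In $\psi_k\wedge Jg$, every determinant except the $k$th contains $\psi_k$ twice. Thus $\psi_k\wedge Jg=-g_k\wedge\omega_\psi$. By (\ref{gram}), its squared norm is at least $c\,\dist^2(g_k,\tilde L)$.

Since $\langle g_k,\psi_l\rangle_{\hat\Pi}=0$, Lemma \ref{noise}(ii) gives $|\langle g_k,\psi_l\rangle_{\bar\Pi}|\le C\sqrt\eps\|g_k\|_H$. So the $L_2(\bar\Pi)$-projection of $g_k$ onto $\tilde L$ has norm at most $C\sqrt\eps\|g_k\|_H$. By (\ref{comp}) and (\ref{eta}),
$$
\dist^2(g_k,\tilde L)\ge\kappa^{-1}\big(\|g_k\|_{\bar\Pi}^2-C\eps\|g_k\|_H^2\big)\ge\kappa^{-2}\|g_k\|^2-C\eta^2\|g_k\|_w^2 .
$$
Collecting the bounds and using $\eps\le\eta^2$, we find that the left side in the lemma is at least
$$
c\|g\|^2+\bar\eps\|g\|_H^2-C\sqrt\eta\,\|g\|_w^2 .
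$$
The claim follows for small $\eta$.
\qed

By Lemma \ref{coercive} and the Lax--Milgram theorem, equation (\ref{step2}) has a unique solution. Put $\Delta:=\hat h-h^\ast\in\mathcal T$ and $a^\ast:=\omega_\psi+Jh^\ast$. Lemma \ref{coercive} and (\ref{step2}) with $g=\Delta$ give
$$
c\|\Delta\|_w^2\le-T(a^\ast,J\Delta,\omega_\psi,\omega_\psi)-\Xi(a^\ast,J\Delta,\omega_\psi,\omega_\psi)-\bar\eps\langle h^\ast,\Delta\rangle_H .
$$
We bound the three terms in turn. In the first, $a^\ast$ can be replaced by $a^\ast-\omega_{\psi^\ast}$, by Lemma \ref{algebra}(iii). So this term is at most $C\sqrt\eps\|\Delta\|$, by Lemma \ref{algebra}(ii) and (\ref{taylor}). The second is at most $C\sqrt{\bar\eps}\|\Delta\|_w$ by (\ref{tangent}), since $\|a^\ast\|_H\le C$. The third is at most $C\bar\eps\|\Delta\|_H\le C\sqrt{\bar\eps}\|\Delta\|_w$ by (\ref{hstar}). As $\eps\le\bar\eps$, we conclude that
$$
\|\Delta\|^2\le\|\Delta\|_w^2\le C\bar\eps .
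$$

The space $\hat L$ is spanned by the functions $\psi_k^\ast+\Delta_k$. It has dimension $r$, because $\tilde P$ maps these functions to the $\psi_k$. Each $e_k$ is a linear combination of $\psi_1^\ast,\dots,\psi_r^\ast$ with coefficients bounded by $C$. Therefore
$$
\|P_{\hat L}-P_L\|_2^2=2\sum_{k=1}^r\dist^2(e_k,\hat L)\le C\|\Delta\|^2\le C\bar\eps,
$$
which proves part (b).
\qed

{\bf Proof of Theorem \ref{threshold}}. It is enough to treat $n=2r$. We construct two priors on tasks that have different representations but give the same distribution to a sample of size $2r$.

Let $A$ be the complement of $\bigcup_jA_j$. For $p,u\in\R^{r+1}$, with $p$ close to $(1,\dots,1)$ and $u$ close to $0$, define a task as follows. Its design has density $\pi_p$ with respect to $\Pi$, equal to $p_j$ on $A_j$ and to $(1-\sum_jp_j\Pi(A_j))/\Pi(A)$ on $A$. Its label takes the values $\pm1$, and its regression function is $f_u:=\sum_ju_j\zeta_j$. The density of $(X,Y)$ at $(x,y)$ is
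$$
\frac12\Big(\pi_p(x)+y\sum_{j=0}^rp_ju_j\zeta_j(x)\Big).
$$
This is an affine function of the variables $p_j$ and $p_ju_j$.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in these variables. The density of a sample of size $2r$, evaluated at any point, belongs to $\mathcal P_{2r}$. The elements of $\mathcal P_k$ are exactly the functions
\begin{equation}\label{graded}
R(p,u)=\sum_{|\alpha|\le k}p^\alpha R_\alpha(u),\qquad\deg_{u_j}R_\alpha\le\alpha_j\ \ (j=0,\dots,r),
\end{equation}
where $\alpha$ is a multi-index and $R_\alpha$ is a polynomial.

For $|s|\le1/(2r)$ put
$$
\delta(u):=\sum_{j=0}^rju_j,\qquad\ell_s(u):=\sum_{j=0}^ru_j+s\,\delta(u),\qquad E_s:=\{u:\ell_s(u)=0\}.
$$
We parametrize $E_s$ by
$$
u^s(v):=\Big(-\sum_{j=1}^r(1+sj)v_j,\,v_1,\dots,v_r\Big),\qquad v\in\R^r,
$$
and write $R^s(p,v):=R(p,u^s(v))$. Let $\Omega:=[1-\tau,1+\tau]^{r+1}\times[-\tau,\tau]^r$. Fix $\tau\in(0,1)$ so small that $\kappa^{-1}\le\pi_p\le\kappa$ and $|f_{u^s(v)}|\le1$ for all $(p,v)\in\Omega$ and all these $s$.

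\begin{lemma}\label{match}
For some $s\ne0$ there are continuous positive probability densities $g_0,g_s$ on $\Omega$ such that
$$
\int_\Omega R^0g_0=\int_\Omega R^sg_s\quad\hbox{for all }R\in\mathcal P_{2r}.
$$
\end{lemma}

{\bf Proof}. We need two algebraic facts. The first is that, for $R\in\mathcal P_{2r}$,
\begin{equation}\label{kernel}
R^s=0\quad\Longleftrightarrow\quad R=p_0\cdots p_r\,\ell_s(u)\,F\ \hbox{ for some }F\in\mathcal P_{r-1}.
\end{equation}
Indeed, $R^s=0$ means that each $R_\alpha$ in (\ref{graded}) vanishes on $E_s$, that is, is divisible by $\ell_s$. The form $\ell_s$ has degree one in every $u_j$. So $R_\alpha\ne0$ forces $\alpha_j\ge1$ for all $j$, and the quotient $R_\alpha/\ell_s$ has degree at most $\alpha_j-1$ in $u_j$. Since $\sum_j(\alpha_j-1)\le r-1$, this gives the required form. The converse is clear. By (\ref{kernel}), the rank of the map $R\mapsto R^s$ on $\mathcal P_{2r}$ does not depend on $s$.

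The second fact is that, if $F\in\mathcal P_{r-1}$ vanishes for all $p$ and all $u\in E_0$ with $\delta(u)=0$, then $F=0$. Indeed, each $F_\alpha$ vanishes for these $u$ and depends on at most $r-1$ coordinates. Any $r-1$ coordinates can be prescribed freely, because the equations $\sum_ju_j=\sum_jju_j=0$ can be solved for the other two. So $F_\alpha=0$.

Consider now the finite-dimensional space of functions on $\Omega$
$$
\mathcal G:=\big\{(p_0\cdots p_r\,\delta\,F)^0:\ F\in\mathcal P_{r-1}\big\}.
$$
Suppose that an element of $\mathcal G$ is nonpositive on $\Omega$. The factor $\delta(u^0(v))=\sum_jjv_j$ changes sign across a hyperplane through the interior of $\Omega$. So $F^0$ vanishes on the part of this hyperplane inside $\Omega$, and hence on all of it. By the second fact, $F=0$.

Thus $\int_\Omega\max(G,0)>0$ for every nonzero $G\in\mathcal G$. By homogeneity and compactness, $\int_\Omega e^G\ge\int_\Omega\max(G,0)\to\infty$ as $G\to\infty$ in $\mathcal G$. So $\int_\Omega e^G$ attains its minimum over $\mathcal G$ at some $G_0$. Let $g_0$ be the probability density proportional to $e^{G_0}$. The first order condition at $G_0$ is
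\begin{equation}\label{orth}
\int_\Omega G\,g_0=0,\qquad G\in\mathcal G .
\end{equation}

Define a linear functional on $\mathcal P_{2r}$ by $\Phi_s(R):=\int_\Omega(R^0-R^s)g_0$. Clearly $\Phi_s\to0$ as $s\to0$. If $R^s=0$, then (\ref{kernel}) gives $R^0=s\,(p_0\cdots p_r\,\delta\,F)^0\in\mathcal G$, and so $\Phi_s(R)=0$ by (\ref{orth}). Thus $\Phi_s$ vanishes on the kernel of the map $R\mapsto R^s$.

These maps take values in the finite-dimensional space $\mathcal V\subset L_2(\Omega)$ of polynomials in $(p,v)$ of degree at most $4r$. They are continuous in $s$ and have constant rank. Their nonzero singular values are therefore bounded away from zero for small $s$. It follows that there are $k_s\in\mathcal V$ such that
$$
\int_\Omega R^sk_s=\Phi_s(R)\quad\hbox{for all }R\in\mathcal P_{2r},
$$
and $k_s\to0$ as $s\to0$. The convergence is uniform on $\Omega$, since $\mathcal V$ is finite-dimensional. Fix $s\ne0$ so small that $g_s:=g_0+k_s$ is positive. Then $\int R^sg_s=\int R^0g_0$ for all $R\in\mathcal P_{2r}$. Taking $R=1$ shows that $g_s$ is a probability density.
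\qed

For $\sigma\in\{0,s\}$ let $L_\sigma:=\{f_u:u\in E_\sigma\}$. These are two different $r$-dimensional subspaces of $H$. Under prior $\sigma$, draw $N$ independent points $(p,v)$ from $g_\sigma$ and take the tasks with parameters $(p,u^\sigma(v))$. By Lemma \ref{match}, the data have the same distribution under both priors.

Condition (A1) holds by the choice of $\tau$. Condition (A2) holds with $L=L_\sigma$ and some $\rho$, by equivalence of norms on the span of the $\zeta_j$. Since $g_\sigma$ is positive, $\E f\otimes f$ is nondegenerate on $L_\sigma$. By the law of large numbers, there is $\gamma>0$ such that (A3) holds under both priors with probability tending to one.

Put $c:=\|P_{L_0}-P_{L_s}\|_2/2$. For any estimator $\check L$, the two events $\{\|P_{\check L}-P_{L_\sigma}\|_2<c\}$ are disjoint. So one of them has probability at most $1/2$ under the common law of the data. Under the corresponding prior, the tasks belong to $\mathcal M$ with probability $1-o(1)$, and the theorem follows.
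\qed

{\bf Proof of Corollary \ref{cor}}. The first bound is Theorem \ref{main}(b), and it is trivial for $t>nN$.

For the second we use a result of Forster and Warmuth (2002). For labels in $[-1,1]$, an arbitrary distribution of the data and a linear space of predictors of dimension at most $r$, their estimator has expected squared loss at most $2r/n_0$ above that of the best predictor in the space. Applied to $\hat L$, this gives
$$
\E_0\|\hat f_0-f_0\|^2_{\Pi_0}\le\frac{2r}{n_0}+\|f_0-P_{\hat L}f_0\|_{\Pi_0}^2\le\frac{2r}{n_0}+\kappa^2\|P_{\hat L}-P_L\|_2^2,
$$
where we used (A1) and $\|f_0\|^2\le\kappa$.
\qed

{\bf Proof of Theorem \ref{minimax}}. This is a standard application of Fano's method. Let $\Pi_i=\Pi$ for all $i$ and let the labels be $\pm1$. Put $D:=\lceil8(nN)^{1/(2\beta+1)}\rceil$. By the Varshamov--Gilbert bound (Tsybakov (2009), Lemma 2.9), there is a set of at least $2^{D/8}+1$ vectors $\sigma\in\{0,1\}^D$, including $0$, with pairwise Hamming distances at least $D/8$. For these $\sigma$ let
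$$
h_\sigma:=\frac{c_0}{\sqrt{nN}}\sum_{k=1}^D\sigma_k\phi_{r+k},\qquad L_\sigma:={\rm span}(\phi_1+h_\sigma,\phi_2,\dots,\phi_r).
$$
For a small constant $c_0$ we have $\|h_\sigma\|_H^2\le c_0^2D\lambda_{r+D}/(nN)\le1$. The $r$ spanning functions are orthogonal both in $L_2(\Pi)$ and in $H$. Their $L_2$-norms are at least $1$ and their $H$-norms are at most $\rho_0:=(\lambda_r+1)^{1/2}$.

Let $f_1,\dots,f_N$ run cyclically through these functions, multiplied by $1/(2\rho_0)$. Then $|f_i|\le1/2$, and each spanning function is used at least $N/(2r)$ times. So (A1)--(A3) hold.

The Kullback--Leibler divergence between two $\pm1$ labels with means $\mu,\mu'\in[-1/2,1/2]$ is at most $\frac43(\mu-\mu')^2$. Hence the divergence between the laws of the data under $\sigma$ and under $0$ is at most $nN\|h_\sigma\|^2\le c_0^2D$.

On the other hand, $\|P_{L_\sigma}-P_{L_{\sigma'}}\|_2^2$ is twice the squared sine of the angle between $\phi_1+h_\sigma$ and $\phi_1+h_{\sigma'}$. Therefore, for $\sigma\ne\sigma'$,
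$$
\|P_{L_\sigma}-P_{L_{\sigma'}}\|_2^2\ge\frac{2\|h_\sigma-h_{\sigma'}\|^2}{(1+\|h_\sigma\|^2)(1+\|h_{\sigma'}\|^2)}\ge\frac{c_0^2D}{16\,nN}\ge\frac{c_0^2}2\,(nN)^{-2\beta/(2\beta+1)} .
$$
For small enough $c_0$, the result follows from Theorem 2.5 of Tsybakov (2009).
\qed

\end{document}
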